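# Chromatic number and clique number of sparse random intersection graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the sets defining a sparse random intersection graph can be before its chromatic number exceeds its clique number. Take $n$ random $k$-subsets of an $m$-set, and let $D=nk/m$ lie between $\ln^2m$ and $m^{1/60}$. With high probability the two numbers are equal if $k\le\ln D$, and they differ if $k\ge \ln D+\varepsilon$. Equivalently, a random $k$-uniform hypergraph in this range has chromatic index equal to its maximum degree from average degree $(1+o(1))e^k$ on. For the binomial model the transition is at $mp=(1+o(1))\ln(np)$. Both results follow from a Vizing-type theorem for random hypergraphs with prescribed degrees and edge sizes.

## 1. Introduction

Chatterjee, Ferber, Sales and Shurman [4] recently proved that the edges of almost every 3-uniform hypergraph can be properly coloured with $\Delta$ colours, where $\Delta$ is the maximum degree. For graphs this is the theorem of Erdős and Wilson [5]. Such a statement must fail when the edges are large enough, and one would like to know at which edge size it does.

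The same problem has been studied for many years in the language of random intersection graphs. Let each vertex $v$ of an $n$-set $V$ be assigned a subset $S_v$ of an $m$-set $W$ of attributes. Two vertices are adjacent if their sets meet. We call $s_v=|S_v|$ the *size* of $v$ and $d_w=|\{v:w\in S_v\}|$ the *load* of $w$. Every attribute creates a clique. The chromatic number $\chi$, the clique number $\omega$ and the maximum load $\Delta$ therefore satisfy
$$\chi\ge\omega\ge\Delta .$$
Moreover, $\chi$ is the chromatic index of the hypergraph with edges $S_v$. The problem, which goes back to Behrisch, Taraz and Ueckerdt [2], is to find the range of parameters in which $\chi=\omega$; see also [11, 15, 18].

We solve this problem for sparse graphs, namely those whose average load lies between a power of $\ln m$ and a small power of $m$. The critical set size is the natural logarithm of the average load. Below it, not a single colour beyond $\Delta$ is needed. When all sets have equal size, we locate the critical size with an additive error $o(1)$. Denser graphs are not covered by our method; see Section 3.3.

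Section 2 treats random intersection graphs with prescribed sizes and loads. Section 3 gives the thresholds for the uniform and binomial models. All proofs are collected in Section 4.

Logarithms are natural, and $[q]=\{1,\dots,q\}$. An event holds *with high probability* (whp) if its probability tends to $1$.

## 2. Graph with given sizes and loads

Fix positive integers $s_v$, $v\in V$, and $d_w$, $w\in W$, with
$$N=\sum_v s_v=\sum_w d_w ,\qquad K=\max_v s_v,\qquad \Delta=\max_w d_w .$$
Choose $(S_v)_{v\in V}$ uniformly among all families with these sizes and loads, and denote its intersection graph by $G(\mathbf s,\mathbf d)$. Limits in this section are taken as $N\to\infty$, and all parameters may depend on $N$.

### 2.1. Chromatic number

Our first result applies to arbitrary loads. It requires that all sets, or nearly all of them, have at most logarithmic size.

**Theorem 2.1.** *Let $q\ge2$ be an integer and put $T=\{w:d_w\ge q\}$. Assume that:*

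(i) *$\max\{K,q+4\}\le N^{1/50}$, $\ \Delta\le q+4$ and $|T|\le\sqrt N$;*

(ii) *$K\le\ln q$.*

*Then whp $\chi(G(\mathbf s,\mathbf d))\le q+4$. If $T$ is empty, then whp $\chi(G(\mathbf s,\mathbf d))\le q+2$.*

*Both conclusions also hold when* (ii) *is replaced by:*

(ii′) *for some fixed $\varepsilon\in(0,1)$, the number $h=N^{-1}\sum_{v:\,s_v>(1-\varepsilon)\ln q}s_v$ satisfies $K^2(h+q^{-2})\ln^3q\to0$.*

Choosing $q=\Delta+1$ and $q=\Delta-4$ gives counterparts of the theorems of Vizing and of Erdős and Wilson.

**Corollary 1.** *Let $6\le\Delta\le N^{1/51}$. If $K\le\ln(\Delta+1)$, then whp $\chi\le\Delta+3$. If $K\le\ln(\Delta-4)$ and at most $\sqrt N$ attributes have load at least $\Delta-4$, then whp $\chi=\omega=\Delta$.*

**Remark 1.** The restriction on $K$ is best possible. By Theorem 3.1(b) below, no bound of the form $\Delta+O(1)$ survives if sets of size $\ln\Delta+\varepsilon$ are allowed.

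For bounded edge size and codegrees $o(\Delta)$, Pippenger and Spencer [16] proved that the chromatic index is $(1+o(1))\Delta$. For linear $k$-uniform hypergraphs with $k$ fixed, Molloy and Reed [14] obtained $\Delta+\Delta^{1-1/k+o(1)}$. The result closest to Theorem 2.1 is due to Frieze and Pérez-Giménez [7]. For fixed $k\ge3$ and $d$ with $\ln d!>(1-1/k)\,d\ln d$, they show that a random $d$-regular $k$-uniform hypergraph of order divisible by $k$ is contiguous to a union of $d$ random perfect matchings. In that case their conclusion is stronger than ours. Theorem 2.1 allows irregular degrees, unequal edge sizes and growing parameters.

### 2.2. The role of the logarithm

Here is a heuristic explanation of condition (ii). Suppose that all sizes equal $k$ and all loads equal $q$, and colour the vertices at random with $q$ colours. An attribute sees distinct colours with probability $q!/q^q\approx e^{-q}$. As $mq=nk$, one expects about $e^{n(\ln q-k)}$ proper colourings.

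Colouring the vertices one at a time does not come close to this count. Once only a fraction $\delta$ of the colours is free at each attribute, a vertex has about $\delta^kq$ admissible colours. For $k=\ln q$ these run out at $\delta=1/e$. Our argument is therefore nonconstructive.

## 3. Uniform and binomial graphs

We now let the sets $S_v$ be independent. Limits are taken as $m\to\infty$, and $D$ denotes the expected load of an attribute.

### 3.1. Uniform graph

In the uniform graph $G(n,m,k)$, each $S_v$ is a uniformly random $k$-subset of $W$. Thus $D=nk/m$.

**Theorem 3.1.** *Let $D\le m^{1/60}$ and fix $\varepsilon>0$.*

(a) *If $1\le k\le\ln D$, then whp $\chi=\omega=\Delta$.*

(b) *If $D\ge\ln^2m$ and $\ln D+\varepsilon\le k\le D$, then whp $\omega=\Delta$ and*
$$\chi\ge\Delta+\frac{D}{2\ln^2D}.$$

Kurauskas and Rybarczyk [11] showed that a random greedy algorithm uses $(1+o(1))D$ colours, under conditions that include $k=o(\ln(D/\ln m))$. Guo, Patton and Warnke [8] extended the asymptotic bound, for polynomially large $D$, to $k$ up to a small constant multiple of $\ln m$. Within its range, Theorem 3.1 gives the exact value of $\chi$ and the largest set size for which this value is correct.

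### 3.2. Binomial graph

In the binomial graph $G(n,m,p)$ of Karoński, Scheinerman and Singer-Cohen [10], the events $\{w\in S_v\}$ are independent and have probability $p$. Thus $D=np$, and the mean set size is $mp$.

**Theorem 3.2.** *Fix $\varepsilon\in(0,1)$ and let $(\ln m)^{50/\varepsilon^2}\le D\le m^{1/60}$.*

(a) *If $mp\le(1-\varepsilon)\ln D$, then whp $\chi=\omega=\Delta$.*

(b) *If $(1+\varepsilon)\ln D\le mp\le D$, then whp $\omega=\Delta$ and $\chi\ge(1+c)\Delta$, where $c>0$ depends only on $\varepsilon$.*

**Example 1.** Let $m=\lfloor n^\alpha\rfloor$ with $60/61<\alpha<1$, and let $p=\beta m^{-1}\ln n$ with $\beta>0$ fixed. Then whp $\chi=\omega$ if $\beta<1-\alpha$. If $\beta>1-\alpha$, then whp $\chi/\omega$ is bounded away from $1$.

For $m=n^\alpha$ with $\alpha<1$, colourings with $(1+o(1))\omega$ colours were found in [2] for $mp=o(1/\ln n)$, and in further ranges by Rybarczyk [18]. Nikoletseas, Raptopoulos and Spirakis [15] coloured all but $o(n)$ vertices with about $np$ colours when $mp$ is a sufficiently small multiple of $\ln n$.

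### 3.3. Concluding remarks

We have not optimized the exponent $1/60$. However, our second moment estimate loses a factor of at least $N^{q^2}$, so it gives nothing for $q\ge\sqrt N$. We do not know whether the exact equality $\chi=\Delta$ holds up to $k=\ln D$ for all polynomially large $D$. At the other end, $\Delta$ is much larger than $D$ when $D=o(\ln m)$. Theorem 3.1(a) still applies there, but we do not claim that it is sharp.

## 4. Proofs

Theorem 2.1 is proved in three steps. A second moment estimate gives a lower bound on the probability that a colouring exists. Concentration then shows that whp all but a few vertices can be coloured. Finally, the remaining vertices are coloured by a deterministic argument.

The analysis of pairs of colourings through their overlap follows Achlioptas and Naor [1]. For regular hypergraphs with fixed parameters it is carried out in [7]. Combining a weak second moment bound with concentration is an idea of Frieze [6].

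### 4.1. General lemmas

We write $\mathrm{KL}$ for relative entropy. For a probability vector $p$ on $[q]$, put
$$I(p)=\sum_c p(c)\ln(qp(c)).$$
This function is convex and takes values in $[0,\ln q]$. For $1\le r\le q$, define
$$F_r(p)=\binom{q-1}{r-1}^{-1}\sum_{C\subset[q],\,|C|=r}\ \sum_{c\in C}p(c)\ln\frac{r\,p(c)}{p(C)},$$
and put
$$F=\frac1q\sum_{r=1}^qF_r,\qquad \Lambda=I-F .$$
By the log-sum inequality, each $F_r$ is nonnegative and convex. We shall use the following inequality of Bristiel and Caputo [3, Theorem 1.1]:
$$F_r(p)\ge\frac{\ln r}{\ln q}\,I(p). \tag{4.1}$$

**Lemma 1.** *Let $d\le q$, let $\pi:[d]\to[q]$ be a random injection, and let $p_i$ be the distribution of $\pi(i)$. The relative entropy of the law of $\pi$ with respect to the uniform law on injections is at least $\sum_{i\le d}F(p_i)$. Furthermore, for every $p$,*
$$\Lambda(p)\le\frac{I(p)}{\ln q},\qquad \Lambda(p)\le2(1+\ln q)\,\|p\|_\infty\,I(p). \tag{4.2}$$

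*Proof.* Extend $\pi$ to a permutation of $[q]$, uniformly at random. This does not change the relative entropy. Since $F\ge0$, we may assume that $d=q$.

Following Radhakrishnan [17], reveal the values $\pi(i)$ in an independent uniformly random order. Let $C_i$ be the set of values still unused when $i$ is reached. By the chain rule, the relative entropy is a sum over $i$. The $i$th term is the expected relative entropy of the law of $\pi(i)$, given the order and the earlier values, with respect to the uniform law on $C_i$. By convexity, this term does not increase if we condition on $C_i$ alone.

The number $r=|C_i|$ is uniform on $[q]$ and independent of $\pi$. Given $\pi$ and $r$, the set $C_i$ consists of $\pi(i)$ and $r-1$ other values chosen uniformly. Hence
$$\mathbf P(C_i=C,\ \pi(i)=c\mid r)=p_i(c)\binom{q-1}{r-1}^{-1}\qquad(c\in C,\ |C|=r).$$
So the $i$th term is at least $F(p_i)$.

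By (4.1), we have $F\ge I\,\ln(q!)/(q\ln q)$. As $\ln q!\ge q\ln q-q$, the first bound in (4.2) follows.

For the second bound, let $C$ be a uniform $r$-subset of $[q]$ and put $\xi=q\,p(C)/r$. Then $\mathbf E\xi=1$, and
$$I(p)-F_r(p)=\mathbf E\,\xi\ln\xi\le\operatorname{Var}\xi=\frac{q(q-r)}{r(q-1)}\sum_c\Big(p(c)-\frac1q\Big)^2 .$$
Averaging over $r$ gives $\Lambda(p)\le(1+\ln q)\sum_c(p(c)-1/q)^2$. The second derivative of $x\ln x$ is $1/x$, so Taylor's formula gives $\sum_c(p(c)-1/q)^2\le2\|p\|_\infty I(p)$. $\square$

The next lemma is deterministic. Consider any family of nonempty sets $(S_v)$ with intersection graph $G$. For $U\subset V$, put $d_w(U)=|\{v\in U:w\in S_v\}|$ and
$$f(U)=\sum_w\max\{d_w(U)-1,0\}=\sum_{v\in U}\sum_{w\in S_v}\Big(1-\frac1{d_w(U)}\Big). \tag{4.3}$$
We call the family *$t$-sparse* if $f(U)\le\frac54|U|$ whenever $|U|\le t$.

**Lemma 2.** (a) *If $\Delta\ge5$ and the family is $(\Delta+1)$-sparse, then $\omega=\Delta$.*

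(b) *Let $q\ge 2$, $\Delta\le q+4$ and $T=\{w:d_w\ge q\}$. Assume that each attribute outside $T$ belongs to at most two sets that meet $T$. Let $B\subset V$ contain every vertex whose set meets $T$. If $G-B$ is $q$-colourable and the family is $(6|B|+2)$-sparse, then $\chi(G)\le q+4$. If, in addition, $T$ is empty, then $\chi(G)\le q+2$.*

*Proof.* We first construct an ordering. Suppose that the family is $t$-sparse and $1\le|U|\le t$. By (4.3), some $v\in U$ satisfies
$$\sum_{w\in S_v}\big(1-1/d_w(U)\big)\le5/4.$$
At most two attributes of $v$ then have $d_w(U)\ge2$. If there are two, then one has $d_w(U)=2$ and the other has $d_w(U)\le4$.

Remove such a vertex, repeat, and list $U$ in the reverse order of removal. Every $v\in U$ then has an attribute $w(v)\in S_v$ with the following properties.

- Each other attribute of $v$ belongs to at most one earlier vertex of $U$.
- At most one earlier neighbour of $v$ does not contain $w(v)$. If there is such a neighbour, then at most three earlier vertices contain $w(v)$.

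In particular, $v$ has at most $\max\{\Delta-1,4\}$ earlier neighbours. Applying this to sets of $\Delta+1$ vertices proves (a).

For (b), we enlarge $B$ in the manner of Łuczak [12]. Start with $U=B$. As long as some $A\subset V\setminus U$ with $|A|\le2$ satisfies $f(U\cup A)\ge f(U)+|A|+1$, add $A$ to $U$. After $a$ vertices have been added, we have $f(U)\ge3a/2$. If $a$ ever exceeded $5|B|$, then at the first such moment $|U|\le6|B|+2$. Sparsity would give $3a/2\le\frac54(|B|+a)$, that is, $a\le5|B|$, a contradiction. So the process stops with $|U|\le6|B|$.

Let $W_U=\bigcup_{v\in U}S_v$, and put $Q_w=\{u\notin U:w\in S_u\}$ for $w\in W_U$. Since no single vertex can be added, each vertex outside $U$ has at most one attribute in $W_U$. Since no pair can be added, there are no edges between different cliques $Q_w$. Note that $Q_w$ is empty for $w\in T$.

Keep the given colouring of $V\setminus U$ with colours from $[q]$, and colour $U$ in the order constructed above. Give $v$ the least positive integer that appears neither on an earlier neighbour in $U$ nor on $Q_{w(v)}$. If $w(v)\notin T$, at most $(q-2)+1$ colours are excluded, so the colour of $v$ lies in $[q]$. If $w(v)\in T$, at most $\max\{q+3,4\}$ colours are excluded, so it lies in $[q+4]$. Thus $U$ is properly coloured, and colours above $q$ appear only on sets that meet $T$.

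Suppose that $u\in Q_w$ has the same colour as a neighbour $v\in U$. Then $w\in S_v$ and $w\ne w(v)$, so $v$ is one of the first two vertices of $U$ containing $w$. The vertices of $Q_w$ have distinct colours, so at most two of them are in conflict.

By assumption, at most two of the colours $q+1,\dots,q+4$ appear on vertices of $U$ containing $w$. Recolour the conflicting vertices of $Q_w$ with two of the others. Doing so for every $w$ yields a proper colouring. If $T$ is empty, the colours $q+1$ and $q+2$ suffice. $\square$

### 4.2. Graph with given sizes and loads

Throughout this subsection, $L=N^{1/50}$ and $N$ is large.

**Lemma 3.** *Let $K,\Delta\le L$, and let $T$ be a fixed set of at most $\sqrt N$ attributes. Whp the random family is $N^{0.58}$-sparse, and each attribute outside $T$ belongs to at most two sets that meet $T$.*

*Proof.* Call $(v,w)$ an incidence if $w\in S_v$. We claim that any $j\le N/4$ given pairs are all incidences with probability at most $(2L^2/N)^j$.

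Condition on $j-1$ of the pairs being incidences, and consider a family in which the last pair $(v,w)$ is an incidence too. There are at least $N-j-2L^2$ unprescribed incidences $(v',w')$ such that neither $(v,w')$ nor $(v',w)$ is an incidence. Replacing $(v,w),(v',w')$ by $(v,w'),(v',w)$ preserves all sizes and loads. Each resulting family arises in at most $L^2$ ways. The conditional probability is therefore at most $L^2/(N-j-2L^2)\le2L^2/N$, which proves the claim.

Suppose that $|U|=u\le N^{0.58}$ and $f=f(U)>5u/4$. Let $a$ be the number of attributes with $d_w(U)\ge2$. Then $a\le f$, and these attributes have $a+f\ge2a$ incidences with $U$. Since $n,m\le N$, the probability that such a set exists for given $u,a,f$ is at most
$$\binom Nu\binom Na\binom{ua}{a+f}\Big(\frac{2L^2}N\Big)^{a+f}\le\Big(\frac{eN}u\Big)^u\Big(\frac{4eL^2u}a\Big)^a\Big(\frac{4L^2u}N\Big)^f .$$
Using $(u/a)^a\le e^u$, $a\le f$ and $u<4f/5$, we bound the right-hand side by
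$$\big(16e^3L^4(u/N)^{1/5}\big)^f\le\big(16e^3N^{-0.004}\big)^f .$$
The sum over $f\ge2$ and $u,a\le f$ is $o(1)$.

An attribute outside $T$ that lies in three sets meeting $T$ requires six incidences. The expected number of such configurations is at most $N^4|T|^3(2L^2/N)^6\le64N^{-0.26}$. $\square$

We now pass to the configuration model. Give each vertex $v$ a set of $s_v$ *slots* and each attribute $w$ a set of $d_w$ *points*. Match the $N$ slots to the $N$ points by a uniformly random bijection. A colouring of the vertices induces colourings of the slots and of the points. We call a colouring of the points *proper* if the points of each attribute receive distinct colours.

**Lemma 4.** *Let $\Delta\le q$, and assume that the number $n_s$ of vertices of size $s$ is divisible by $q$ for every $s$. Assume* (ii) *or* (ii′). *Then, with probability at least $(N+1)^{-4Kq^2}$, some $q$-colouring of the vertices induces a proper colouring of the points.*

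*Proof.* We use the standard bounds
$$(M+1)^{-r}e^{MH}\le \frac{M!}{M_1!\cdots M_r!}\le e^{MH}, \tag{4.4}$$
where $M=\sum_i M_i$ and $H$ is the entropy of $(M_i/M)$.

Call $\sigma:V\to[q]$ *balanced* if it divides each size class equally among the colours. Let $\mathcal A_\sigma$ be the event that $\sigma$ induces a proper colouring of the points. Let $Y$ count the balanced $\sigma$ for which $\mathcal A_\sigma$ holds, and let $\mathcal P$ be the set of all proper $q$-colourings of the points.

*Step 1: one colouring.* In a uniform element of $\mathcal P$, the attributes choose independent uniform injections. We claim that the most likely vector of colour counts is $(N/q,\dots,N/q)$.

Fix two colours $c,c'$, and condition on the colouring with $c$ and $c'$ identified. The attributes that use exactly one of these two colours choose between them independently and with equal probabilities. If the count of $c$ exceeds that of $c'$ by at least two, moving one unit from $c$ to $c'$ therefore does not decrease the probability. This proves the claim.

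So a fraction at least $(N+1)^{-q}$ of $\mathcal P$ has equal colour counts. A balanced $\sigma$ induces a uniformly random colouring of the points with equal counts. Hence
$$\mathbf P(\mathcal A_\sigma)\ge|\mathcal P|\,q^{-N}(N+1)^{-q}. \tag{4.5}$$

*Step 2: two colourings.* Let $\sigma,\sigma'$ be balanced. Let $p_{s,u}$ be the distribution of $\sigma'(v)$, where $v$ is uniform among the vertices of size $s$ with $\sigma(v)=u$. Put
$$\alpha_s=\frac{s\,n_s}N,\qquad p_u=\sum_s\alpha_s\,p_{s,u}.$$
Exactly $Np_u(c)/q$ slots receive the pair of colours $(u,c)$.

Let $\tau,\tau'$ be independent uniform elements of $\mathcal P$. Let $\mathcal E$ be the event that, for all $u$ and $c$, exactly $Np_u(c)/q$ points $x$ have $(\tau(x),\tau'(x))=(u,c)$. We show that
$$\mathbf P(\mathcal E)\le\exp\Big\{-\frac Nq\sum_uF(p_u)\Big\}. \tag{4.6}$$

We may assume that $\mathbf P(\mathcal E)>0$. Let $\mathbf Q$ be the law of $(\tau,\tau')$ given $\mathcal E$, so that $-\ln\mathbf P(\mathcal E)=\mathrm{KL}(\mathbf Q\,\|\,\mathbf P)$. By the chain rule, this is at least the expected relative entropy of the $\mathbf Q$-law of $\tau'$ given $\tau$, with respect to the uniform law on $\mathcal P$. The latter law is a product over attributes, and relative entropy with respect to a product law is at least the sum of the marginal relative entropies. Lemma 1 now gives
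$$-\ln\mathbf P(\mathcal E)\ge\mathbf E_{\mathbf Q}\sum_xF(p^\tau_x),$$
where $p_x^\tau$ is the $\mathbf Q$-law of $\tau'(x)$ given $\tau$. Under $\mathbf Q$ there are always $N/q$ points with $\tau(x)=u$, and the average of $p_x^\tau$ over these points is $p_u$. Convexity of $F$ yields (4.6).

The pair $\sigma,\sigma'$ induces a uniformly random pair of point colourings with the counts prescribed by $\mathcal E$. By (4.4), the number of such pairs is at least
$$(N+1)^{-q^2}q^{2N}\exp\Big\{-\frac Nq\sum_uI(p_u)\Big\}.$$
Exactly $|\mathcal P|^2\,\mathbf P(\mathcal E)$ of them consist of two proper colourings. Together with (4.5) and (4.6), this gives
$$\frac{\mathbf P(\mathcal A_\sigma\cap\mathcal A_{\sigma'})}{\mathbf P(\mathcal A_\sigma)\mathbf P(\mathcal A_{\sigma'})}\le(N+1)^{q^2+2q}\exp\Big\{\frac Nq\sum_u\Lambda(p_u)\Big\}. \tag{4.7}$$

*Step 3: an inequality for each colour.* We show that, for every $u$,
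$$\Lambda(p_u)\le\sum_s\frac{\alpha_s}{s}\,I(p_{s,u}). \tag{4.8}$$
Under (ii), this follows from the first bound in (4.2) and the convexity of $I$.

Under (ii′), write $\sum_s\alpha_sI(p_{s,u})=a+b$, where $a$ collects the terms with $s\le(1-\varepsilon)\ln q$. Then $I(p_u)\le a+b$ and $b\le h\ln q$. The right-hand side of (4.8) is at least
$$\frac a{(1-\varepsilon)\ln q}+\frac bK .$$
If $b\le\varepsilon a$, the first bound in (4.2) gives $\Lambda(p_u)\le(1+\varepsilon)a/\ln q$, which suffices.

If $b>\varepsilon a$, then $I(p_u)\le2b/\varepsilon$. Pinsker's inequality gives $\|p_u\|_\infty\le q^{-1}+(\varepsilon^{-1}h\ln q)^{1/2}$. By the second bound in (4.2),
$$\Lambda(p_u)\le\frac{4b}\varepsilon(1+\ln q)\Big(\frac1q+\sqrt{\frac{h\ln q}\varepsilon}\,\Big).$$
By (ii′), this is at most $b/K$ for large $N$. So (4.8) holds in both cases.

*Step 4: summation.* The ratio $\mathbf EY^2/(\mathbf EY)^2$ is the mean of the left-hand side of (4.7) over independent uniform balanced $\sigma,\sigma'$. By (4.4), a given array $(p_{s,u})$ has probability at most
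$$(N+1)^{2Kq}\exp\Big\{-\frac1q\sum_{s,u}n_sI(p_{s,u})\Big\},$$
and there are at most $(N+1)^{Kq^2}$ arrays. Since $n_s=N\alpha_s/s$, inequality (4.8) shows that the product of this exponential and the one in (4.7) is at most $1$. Therefore
$$\frac{\mathbf EY^2}{(\mathbf EY)^2}\le(N+1)^{(K+1)(q^2+2q)}\le(N+1)^{4Kq^2}.$$
The lemma follows from $\mathbf P(Y>0)\ge(\mathbf EY)^2/\mathbf EY^2$. $\square$

**Proof of Theorem 2.1.** In the configuration model, regard each point of an attribute of $T$ as a separate attribute of load $1$. All loads are now below $q$. Let $Z$ be the least number of vertices whose removal, together with the points matched to them, leaves a configuration that admits a proper $q$-colouring.

Fix fewer than $q$ vertices of each size, so that the remaining size classes have cardinalities divisible by $q$. Expose the points matched to the fixed vertices. What remains is a uniform configuration with between $N-K^2q$ and $N$ points, and it still satisfies (ii) or (ii′). By Lemma 4,
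$$\mathbf P(Z\le Kq)\ge(N+1)^{-4L^3}\ge\exp\{-N^{0.07}\}. \tag{4.9}$$

Exchanging the partners of two slots changes $Z$ by at most $2$. Exposing the bijection slot by slot and applying Azuma's inequality, we obtain
$$\mathbf P(|Z-\mathbf EZ|\ge t)\le2e^{-t^2/(8N)}. \tag{4.10}$$
Comparison with (4.9) shows that $\mathbf EZ\le N^{0.54}$. A second application of (4.10) gives
$$\mathbf P(Z>N^{0.55})\le2\exp\{-N^{0.1}/32\}.$$

Call the configuration *simple* if no vertex is matched to two points of the same original attribute. Given this event, the resulting family is uniform among those with the prescribed sizes and loads. When $\max\{K,\Delta\}^4=o(N)$, McKay's formula [13] states that the event has probability
$$\exp\Big\{-\frac1{2N^2}\sum_vs_v(s_v-1)\sum_wd_w(d_w-1)+o(1)\Big\}.$$
This is at least $\exp\{-N^{0.04}\}$. Consequently, $Z\le N^{0.55}$ whp also conditionally on simplicity.

Let $B$ consist of the $Z$ removed vertices and of all vertices whose sets meet $T$. Then $G(\mathbf s,\mathbf d)-B$ is $q$-colourable, and whp
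$$|B|\le N^{0.55}+L\sqrt N\le2N^{0.55}.$$
By Lemma 3, the remaining hypotheses of Lemma 2(b) hold whp. That lemma completes the proof. $\square$

### 4.3. Uniform and binomial graphs

In both models the family $(S_v)$ is uniformly distributed once its sizes and loads are given. Empty sets and unused attributes may be discarded. We can therefore apply Theorem 2.1 and Lemma 3 conditionally.

Each load has the binomial distribution with parameters $n$ and $p$, where $p=k/m$ in the uniform model. The loads are independent in the binomial model and negatively associated in the uniform model [9].

**Lemma 5.** *In either model, let $1\le D\le m^{1/60}$ and $n\ge m$. Then whp $N=(1+o(1))mD$,*
$$D+8\le\Delta\le2D+10\ln m,$$
*and at most $m^{0.3}$ attributes have load at least $\Delta-4$. If $D\ge\ln^2m$, then whp also $\Delta\le D+3D^{3/4}$.*

*Proof.* The statement about $N$ and the two upper bounds on $\Delta$ follow from Chernoff's inequality.

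Put $t(j)=\mathbf P(d_w\ge j)$, and let $j_0$ be the largest integer with $t(j_0)\ge m^{-0.9}$. Chernoff's inequality gives $j_0\le2D+10\ln m$. By negative association,
$$\mathbf P(\Delta<j_0)\le(1-t(j_0))^m=o(1).$$

For $1\le j\le n/2$, we have $\mathbf P(d_w=j-1)\le(2j/D)\,\mathbf P(d_w=j)$. Hence
$$t(j-1)\le3j\,t(j)\le m^{1/55}\,t(j)\qquad\text{for }1\le j\le2D+10\ln m+10 .$$
Since $t(\lfloor D\rfloor)\ge1/2$, it follows that $t(\lfloor D\rfloor+9)\ge m^{-0.9}$. Thus $j_0\ge D+8$. It also follows that
$$t(j_0-4)\le m^{5/55}\,t(j_0+1)\le m^{-0.8}.$$
Markov's inequality now bounds the number of attributes of load at least $j_0-4$. $\square$

**Lemma 6.** *In $G(n,m,k)$, let $\max\{k/m,1/D\}\le\theta\le1/4$ and $g(\theta)=2\theta\big(1+\ln\frac1{2\theta}\big)$. Then*
$$\mathbf P\big(\chi\le(1+\theta)D\big)\le\exp\big\{n\big(\ln D+\theta-k(1-g(\theta))\big)\big\}.$$

*Proof.* Let
$$\varphi(x)=-\int_0^x\ln(1-y)\,dy=x+(1-x)\ln(1-x).$$
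This function is convex and increasing on $[0,1]$. For $1\le t\le m/k$, the probability that $t$ given sets are pairwise disjoint is at most
$$\prod_{i=1}^{t-1}\Big(1-\frac{ik}m\Big)^k\le\exp\Big\{-m\,\varphi\Big(\frac{(t-1)k}m\Big)\Big\}.$$
For $t>m/k$, this probability is zero.

Put $q=\lfloor(1+\theta)D\rfloor\ge D$. Consider a map $V\to[q]$ with classes of sizes $t_1,\dots,t_q\le m/k$. The average of $\max\{t_c-1,0\}\,k/m$ over $c\in[q]$ is at least $D/q-k/m\ge1-2\theta$. By Jensen's inequality, the map is a proper colouring with probability at most
$$\exp\{-qm\,\varphi(1-2\theta)\}\le\exp\{-nk(1-g(\theta))\}.$$
There are $q^n$ maps, and $\ln q\le\ln D+\theta$. $\square$

**Proof of Theorem 3.1.** In both parts $k\le D$, so $n\ge m$ and Lemma 5 applies.

(a) Condition on loads with the properties stated in Lemma 5, and take $q=\Delta-4$. Then (i) holds. Since $q\ge D$, we have $k\le\ln q$, which is (ii). Theorem 2.1 gives $\chi\le\Delta$ whp.

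(b) Lemmas 3 and 2(a) show that $\omega=\Delta$ whp. Take $\theta=1/\ln^2D$. Then $\theta\to0$ and $g(\theta)\ln D\to0$, so
$$\ln D+\theta-k(1-g(\theta))\le-\varepsilon+o(1).$$
By Lemma 6, whp $\chi>D+D/\ln^2D$. By Lemma 5, whp $\Delta\le D+3D^{3/4}$. The claim follows. $\square$

**Proof of Theorem 3.2.** Write $\mu=mp$. Again $\mu\le D$, so Lemma 5 applies.

(a) Take $q=\Delta-4$, so that whp $D\le q\le2D$. For $j=\lceil10\ln m\rceil$, the expected number of sets of size at least $j$ is at most
$$n\mu^j/j!=mD\,\mu^{j-1}/j!=o(1),$$
because $\mu\le\ln m$. Thus whp $K\le10\ln m$, and (i) holds.

We verify (ii′) with $\varepsilon/2$ in place of $\varepsilon$. The expected total size of the sets larger than $(1-\varepsilon/2)\ln D$ is
$$mD\;\mathbf P\big(1+\mathrm{Bin}(m-1,p)>(1-\varepsilon/2)\ln D\big).$$
By Chernoff's inequality, this is at most $mD\cdot D^{-\varepsilon^2/18}$ for large $m$. Hence whp $h\le D^{-\varepsilon^2/20}$. The lower bound on $D$ gives $K^2\le100D^{\varepsilon^2/25}$. So $K^2(h+q^{-2})\ln^3q=o(1)$, and Theorem 2.1 gives $\chi\le\Delta$ whp.

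(b) Here $n\le m^2$, so Chernoff's inequality gives $K\le2D+10\ln m$ whp. Lemmas 5, 3 and 2(a) then show that whp $\omega=\Delta=(1+o(1))D$.

Put $k'=\lceil\mu-\mu^{2/3}\rceil$ and $n'=\lfloor(1-\mu^{-1/6})n\rfloor$. By Chebyshev's inequality, a set has size below $k'$ with probability at most $\mu^{-1/3}$. As $\mu\to\infty$, whp at least $n'$ sets have size at least $k'$. Take the first $n'$ of them, and choose a uniform $k'$-subset of each. This produces a subgraph distributed as $G(n',m,k')$. Its expected load is $D'=(1-o(1))D$, and $k'\ge(1+\varepsilon/2)\ln D'$ for large $m$.

Fix $\theta\in(0,1/4]$ with $(1+\varepsilon/2)(1-g(\theta))>1$. By Lemma 6, whp $\chi>(1+\theta)D'$. The claim follows with $c=\theta/2$. $\square$
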